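\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\range}{\operatorname{range}}

\begin{document}

\title{The price of algebraic GenEO coarse spaces:\\ sharp bounds for local setups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
GenEO coarse spaces make two-level Schwarz preconditioners robust, but they are computed from local Neumann matrices, which are lost in assembly. This article determines what it costs to do without them. The subdomains are arranged in $d$ dimensions, the matrix is symmetric positive definite with condition number at most $\kappa$, and each subdomain may read the matrix entries within $T$ layers of subdomains. If $T\geq C\log\kappa$, we construct a coarse space that gives a bounded condition number for every such matrix. It has at most $C\log^{d-1}(2+\sqrt\kappa/T)$ times as many vectors per subdomain as GenEO with the best possible Neumann matrices. We prove that no local construction can improve the order of this factor, and that no finite factor is possible if $T\leq c\log\kappa$. A local construction that is robust for all matrices, with no bound on $\kappa$, must keep as many vectors as there are nodes on a subdomain face, even for the Laplacian. Finally, the best approximation of the matrix by a sum of positive semi-definite terms of diameter $r$ has worst-case distortion of order $1+\sqrt\kappa/r$.
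\end{abstract}

\section{Introduction}

This article is about preconditioning a sparse linear system
\[
Ax=b,\qquad A\in\R^{n\times n}\text{ symmetric positive definite (spd)},
\]
by two-level domain decomposition when nothing is known except the entries of $A$.

Spectral coarse spaces \cite{EGLW,GenEO} have three useful properties. The condition number is bounded by a number that the user selects. The coarse vectors are computed independently in each subdomain. And there are few of them in many applications. Spillane \cite{Spillane} developed this theory for general local solvers in the abstract Schwarz framework \cite{TW}. Its input, besides $A$, is a family of local semi-definite matrices whose energies add up to at most a multiple of the global energy. For finite elements these are the Neumann matrices, which the assembled matrix does not determine.

Much work has since gone into removing this input. Al Daas and Grigori \cite{AG} described the admissible local matrices algebraically, and computable choices were proposed in \cite{AJ} and, with a guarantee for diagonally dominant matrices, in \cite{AJR}. Gouarin and Spillane \cite{GS} treat every spd matrix at the cost of a second coarse space that requires global solves. Heinlein and Smetana \cite{HS} give a local method for two-dimensional diffusion. The closest work to the present one is that of Al Daas, Jolivet, Nataf and Tournier \cite{AJNT}. Their coarse space is local and applies to every spd matrix. It contains all local harmonic vectors, and is then truncated by a singular value decomposition. Krzysik, Southworth and Wimmer \cite{KSW} ask when a sparse spd matrix has a local factorization $A=G^\top G$, and show that this is the same as being a sum of local semi-definite terms.

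These papers leave a basic question open. \emph{Can a coarse space be computed locally from the entries of $A$, be robust for every spd matrix, and be as small as the GenEO space?} To our knowledge there is neither a local construction whose size is provably comparable to that of GenEO for general matrices, nor a proof that none exists. We show that the answer is no, and we find the exact order of the loss.

\textbf{Contributions of the article and outline.}
The results are collected in Table~\ref{tab:summary}. The first contribution is a local and fully algebraic coarse space, with a condition number bound for every spd matrix and a dimension within a polylogarithmic factor of the best GenEO space (Theorem~\ref{th:upper}). The second is a matching lower bound, valid for any local solvers and any coarse solver (Theorems~\ref{th:lower} and~\ref{th:uniform}). For $d\ge2$ it shows that reaching the size of GenEO takes of the order of $\sqrt\kappa$ rounds of communication between neighbors. This is also the number of iterations needed by conjugate gradients with no coarse space at all. The third contribution is that substitutes for the Neumann matrices exist in general only from that same radius on (Theorem~\ref{th:split}).

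Several ingredients are borrowed. Compressing harmonic vectors on an oversampled region goes back to Babu\v ska and Lipton \cite{BL} and is used in \cite{HS,AJNT}. The determinant argument of Lemma~\ref{lem:det} is due to Li and Wang \cite{LW}, and we follow the form given by Hauck, Ma and Peterseim \cite{HMP} for scalar elliptic equations. Here there is no equation and no local energy, and a substitute is obtained from the usual trace relaxation of a rank constraint \cite{FHB}. The lower bounds compare inputs that look the same locally, as in distributed computing \cite{Linial}. Other limits of locality have been shown for triangular factors \cite{TMO} and for multiscale approximation errors \cite{Ye}. Exact semi-definite splittings on the cliques of a graph are classically tied to chordality \cite{AHMR}.

Section~\ref{sec:results} gives the setting and the results, and Section~\ref{sec:proofs} the proofs. Section~\ref{sec:example} treats the finite difference Laplacian.

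\paragraph{Notation}
\begin{itemize}
\item spsd stands for symmetric positive semi-definite, and $M\leq M'$ means that $M'-M$ is spsd.
\item $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\dist$ are Euclidean, and $\|x\|_M^2=\langle x,Mx\rangle$.
\item $\cond(M)$ is the ratio of the largest to the smallest eigenvalue of $M$.
\item $e_y$ is the coordinate vector of the unknown $y$.
\end{itemize}

\begin{table}[ht]
\centering
\caption{Worst case over spd matrices with $\cond(A)\leq\kappa$, for a fixed and sufficiently large bound on the preconditioned condition number. The ratio compares the number of coarse vectors per subdomain of the best local method with that of GenEO.}
\label{tab:summary}
\medskip
\begin{tabular}{|c|c|c|}
\hline
Radius $T$ of the setup & Ratio & Reference\\
\hline
$T\leq c\log\kappa$ & unbounded & Theorem~\ref{th:lower}(a)\\
$C\log\kappa\leq T\leq\sqrt\kappa$ & of order $\log^{d-1}(2+\sqrt\kappa/T)$ & Theorems~\ref{th:upper} and~\ref{th:lower}(b)\\
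$T\geq\sqrt\kappa$ & bounded & Theorem~\ref{th:upper}\\
\hline
\end{tabular}
\end{table}

\section{Assumptions, local methods and main results}
\label{sec:results}

\subsection{Abstract Schwarz setting and preconditioners}

\begin{assumption}[Cells]
\label{ass:cells}
The unknowns are partitioned into cells $\omega_1,\dots,\omega_N$. These are the vertices of a connected graph with distance $\delta$ and balls $\B(s,\rho)=\{t:\delta(s,t)\leq\rho\}$. There are integers $\Gamma,d\geq1$ such that, for $1\leq r\leq\rho$, a ball of radius $\rho$ contains at most $\Gamma(\rho/r)^d$ cells at mutual distances at least $r$. The matrix $A$ is spd, and its blocks satisfy $A_{st}=0$ if $\delta(s,t)>1$.
\end{assumption}

We write $x_s$ for the part of $x$ in $\omega_s$, we let $J$ be the block diagonal matrix with blocks $A_{ss}$, and we set
\[
\nu:=10^d\,\Gamma .
\]
Note that $\cond(A)\leq\kappa$ implies $J\leq\kappa A$. The size of the cells is not restricted. A \emph{box partition} is one whose cells are indexed by a box in $\mathbb Z^d$, with the $\ell_\infty$ distance. It satisfies the assumption with $\Gamma=3^d$.

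\begin{assumption}[Local solvers]
\label{ass:local}
Subdomain $s$ is a set of unknowns contained in the cells of $\B(s,1)$, with Boolean restriction matrix $R_s$. The partition of unity matrices $D_s$ and the spd local solvers $\tilde A_s$ are determined by $R_sAR_s^\top$, and
\[
\sum_{s=1}^NR_s^\top D_sR_s=I,\qquad R_sAR_s^\top\leq\tilde A_s .
\]
\end{assumption}

Exact solvers qualify, and so do rescaled incomplete Cholesky factorizations. On a box partition we always take the cells as subdomains, with $D_s=I$ and $\tilde A_s=A_{ss}$.

Given local spaces $Z_s$, let the columns of $R_0^\top$ be a basis of $V_0=\sum_sR_s^\top Z_s$, and let $Q=R_0^\top(R_0AR_0^\top)^{-1}R_0$. The one-level, hybrid and additive preconditioners are
\[
H_1=\sum_{s=1}^NR_s^\top\tilde A_s^{-1}R_s,\qquad H_{hyb}=(I-QA)H_1(I-AQ)+Q,\qquad H_{ad}=H_1+Q .
\]

\begin{definition}[Stable families]
Let $K\geq1$. The family $(Z_s)$ is \emph{$K$-stable} if
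\[
\sum_{s=1}^N\ \min_{z\in Z_s}\|D_sR_sx-z\|_{\tilde A_s}^2\leq K\|x\|_A^2\quad\text{for all }x\in\R^n .
\]
The least value of $\max_s\dim Z_s$ among $K$-stable families is denoted by $m_K(A)$.
\end{definition}

The GenEO space of \cite{Spillane} is defined from spsd matrices $M_s$ such that $\sum_s\|D_sR_sx\|_{M_s}^2\leq\hat N\|x\|_A^2$ for all $x$, and from a threshold $\tau>0$. Its local space $Z_s$ is spanned by the eigenvectors of $M_sy=\lambda\tilde A_sy$ with $\lambda<1/\tau$.

\begin{lemma}[Stable families are the GenEO spaces]
\label{lem:geneo}
A family is $K$-stable if and only if it is the GenEO family for some $M_s$, $\hat N$ and $\tau$ with $\tau\hat N\leq K$. In that case the eigenvalues of $H_{hyb}A$ lie in $[1/K,\nu]$, and those of $H_{ad}A$ lie in $[1/((1+2\nu)K),\nu+1]$.
\end{lemma}

\begin{proof}
For a GenEO family, expanding $y$ in eigenvectors gives $\min_{z\in Z_s}\|y-z\|^2_{\tilde A_s}\leq\tau\|y\|_{M_s}^2$. Conversely, for a $K$-stable family, let $M_s$ be the matrix of the quadratic form $y\mapsto\min_{z\in Z_s}\|y-z\|^2_{\tilde A_s}$, and take $\hat N=K$ and $\tau=1$. The eigenvalues are then $0$ and $1$, and the eigenspace for $0$ is $Z_s$.

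Since $R_sAR_t^\top=0$ for $\delta(s,t)>3$, the subdomains can be colored with $\nu$ colors so that those of one color are $A$-orthogonal. The two intervals are then those of \cite[Theorems 9 and 10]{Spillane}, with $C_\sharp=1$ and coloring constant at most $\nu$.
\end{proof}

Thus $m_K(A)$ is the number of vectors per subdomain that GenEO needs when it is given the best matrices $M_s$, however they were obtained.

\subsection{Local setups and local methods}

We say that an object attached to $s$ is \emph{computed within radius $T$} if it depends on $A$ only through the blocks $A_{tt'}$ with $t,t'\in\B(s,T)$. The partition and the parameters $T$, $K$, $\kappa$ are known to all subdomains. The lower bounds will hold for the following large class of preconditioners.

\begin{definition}[Local methods]
\label{def:method}
A \emph{$T$-local method} assigns to $A$ an spd preconditioner $H(A)$ and subspaces $W_s(A)\subset\R^{\omega_s}$ such that
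\begin{enumerate}
\item $W_s(A)$ is computed within radius $T$;
\item $\range(H(A)_{st})\subset W_s(A)$ whenever $\delta(s,t)>T$.
\end{enumerate}
It is \emph{$K$-robust} on a set of matrices if $\cond(H(A)A)\leq K$ for each $A$ in the set.
\end{definition}

For example, let $H=H'+R_0^\top ER_0$, where $H'_{st}=0$ for $\delta(s,t)>T$. Then $W_s$ can be taken to be the restriction of the coarse space to $\omega_s$, so $\dim W_s$ is at most the number of coarse vectors that are non-zero in that cell. Only this restriction must be computed locally. The matrices $H'$ and $E$ may depend on all of $A$.

The hybrid preconditioner also fits, because $\range(H_{hyb}-H_1)\subset V_0+H_1AV_0$. Each vector $H_1AR_t^\top z$ is supported in $\B(t,4)$ and involves only the entries there. So if the $Z_t$ are computed within radius $T\geq4$, then $H_{hyb}$ and $H_{ad}$ are $(T+4)$-local methods with
\begin{equation}
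\label{eq:WZ}
\dim W_s\leq2\nu\max_t\dim Z_t .
\end{equation}

\subsection{Algebraic coarse spaces and lower bounds}

\begin{theorem}[A local algebraic coarse space]
\label{th:upper}
Let Assumptions~\ref{ass:cells} and~\ref{ass:local} hold. There is a constant $C$, depending only on $\Gamma$ and $d$, with the following property. Let $K,\kappa\geq1$, let $T\ge1$ be an integer, set $\Lambda=\log(2K+\sqrt\kappa/T)$, and assume that $T\geq CK\Lambda$. For every $A$ with $J\leq\kappa A$, the spaces $Z_s$ of Section~\ref{sec:construction} are computed within radius $T$, form a $12\nu K$-stable family, and satisfy
\begin{equation}
\label{eq:dim}
\dim Z_s\leq C(K\Lambda)^{d-1}\,m_K(A).
\end{equation}
In particular $\cond(H_{hyb}A)\leq12\nu^2K$.
\end{theorem}

The construction does not need to know $m_K(A)$, and $A$ need not come from element matrices.

\begin{theorem}[Lower bounds]
\label{th:lower}
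Let $T\geq1$ be an integer and $K\geq1$. In each of the two cases below there are a box partition and a finite set $\mathcal F$ of spd matrices, with $\cond(A)\leq\kappa$ and $m_6(A)\leq2$ for all $A\in\mathcal F$. The set contains a matrix $A_0$ such that every $T$-local method that is $K$-robust on $\mathcal F$ satisfies the stated bound.
\begin{enumerate}
\item[(a)] Let $\kappa\geq18K\,16^{T+1}$, and let $w\geq1$ be any integer. Then $m_6(A_0)=0$, but $\dim W_s(A_0)\geq w/2$ in half of the cells.
\item[(b)] Let $d\geq2$, and let $q\geq1$ be an integer with $2560\,K(T+1)^2\,9^{dq}\leq\kappa$. Then $m_6(A_0)\leq1$, but the mean of $\dim W_s(A_0)$ over half of the cells is at least $q^{d-1}-2$.
\end{enumerate}
\end{theorem}

The two theorems match. Fix $K\geq6$ and $K'\geq12\nu^2K$, with $\nu=30^d$. Let $P(T,\kappa)$ be the infimum of the numbers $P\geq1$ for which every box partition admits a $T$-local method with
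\[
\cond(H(A)A)\leq K'\quad\text{and}\quad\max_s\dim W_s(A)\leq P\max(1,m_K(A))\quad\text{whenever }\cond(A)\leq\kappa .
\]

\begin{corollary}[The price of being algebraic]
\label{cor:price}
There are $c,C>0$, depending only on $d$, $K$ and $K'$, such that the following holds for $\kappa\geq C$. If $T\leq c\log\kappa$, then $P(T,\kappa)=\infty$. If $T\geq C\log\kappa$, then
\[
c\log^{d-1}\Big(2+\frac{\sqrt\kappa}{T}\Big)\leq P(T,\kappa)\leq C\log^{d-1}\Big(2+\frac{\sqrt\kappa}{T}\Big).
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{th:upper} with radius $T-4$, together with \eqref{eq:WZ}. For the rest, note that $m_K\leq m_6$ and apply Theorem~\ref{th:lower} with $K'$ in place of $K$. In (a), let $w\to\infty$. In (b), take the largest admissible $q$, which is at least $c\log(2+\sqrt\kappa/T)-C$. If this quantity is bounded, or if $d=1$, use $P\geq1$.
\end{proof}

Without a bound on $\kappa$, no matrix at all can be treated economically. The spaces $W_s$ must then be large enough to represent the exact inverse.

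\begin{theorem}[Uniform robustness]
\label{th:uniform}
Let $A$ satisfy Assumption~\ref{ass:cells}. Suppose that a $T$-local method is $K$-robust, for some finite $K$, on the spd matrices obtained from $A$ by lowering one diagonal entry. Then
\[
\range\big((A^{-1})_{st}\big)\subset W_s(A)\quad\text{whenever }\delta(s,t)>T .
\]
\end{theorem}

The last result concerns the Neumann matrices themselves. Methods such as Neumann-Neumann or that of \cite{KSW} start from a sum of local spsd terms that equals $A$. We relax equality to spectral equivalence. Let $\gamma_r(A)$ be the infimum of all $\gamma$ such that $M\leq A\leq\gamma M$, where $M$ is a sum of spsd matrices that are each supported on a set of cells of diameter at most $r$.

\begin{theorem}[Local splittings]
\label{th:split}
Let $r\geq2$ be an integer and $\kappa\geq1$. Under Assumption~\ref{ass:cells}, if $J\leq\kappa A$ then
\[
\gamma_r(A)\leq C(1+\sqrt\kappa/r),
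\]
where $C$ depends only on $\nu$. Conversely, there is a five-point matrix on a square grid, with one unknown per cell, such that $\cond(A)\leq\kappa$ and $\gamma_r(A)\geq\sqrt\kappa/(120r)$.
\end{theorem}

\subsection{Introduction to the proofs}

The first lemma drives the upper bound, and the second drives the lower bounds for coarse spaces.

\begin{lemma}[Determinant argument \cite{LW,HMP}]
\label{lem:det}
Let $0\leq Q_0\leq\dots\leq Q_k$ be quadratic forms on a finite-dimensional space, and let $0<\theta<1$. Suppose that $Q_{i-1}\leq\theta Q_i$ on a subspace of codimension at most $n_i$, for $i=1,\dots,k$. If $Q_0>\theta^{k/2}Q_k$ on the non-zero vectors of a subspace $V$, then $\dim V\leq\frac2k\sum_in_i$.
\end{lemma}

\begin{proof}
Let $p=\dim V\geq1$. All the forms are definite on $V$. Let $\Delta_i$ be the determinant of $Q_i$ in a fixed basis of $V$. The eigenvalues of $Q_{i-1}$ relative to $Q_i$ on $V$ are at most $1$, and by the min-max principle at least $p-n_i$ of them are at most $\theta$. Hence $\Delta_{i-1}\leq\theta^{p-n_i}\Delta_i$, and
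\[
\theta^{kp/2}<\Delta_0/\Delta_k\leq\theta^{kp-\sum_in_i}. \qedhere
\]
\end{proof}

\begin{lemma}[Changing one diagonal entry]
\label{lem:entry}
Let $y$ be an unknown in the cell $t$, and let $g=A^{-1}e_y/(A^{-1})_{yy}$. For $\beta>0$, the matrix
\[
A'=A-(\|g\|_A^2-\beta)\,e_ye_y^\top
\]
is spd. If $H$ is spd and $\cond(HA')\leq K$, there is a vector $v$ such that
\[
\|v-g\|_A^2\leq K\beta\qquad\text{and}\qquad v_s\in\range(H_{st})\ \text{ for all }s .
\]
In particular, if $H=H(A')$ for a $T$-local method, then $v_s\in W_s(A)$ whenever $\delta(s,t)>T$.
\end{lemma}

\begin{proof}
The vector $g$ equals $1$ at $y$ and is $A$-orthogonal to the vectors that vanish at $y$. So it minimizes the energy among the vectors that equal $1$ at $y$, and for all $v$,
\begin{equation}
\label{eq:Aprime}
\langle v,A'v\rangle=\beta\,v(y)^2+\|v-v(y)g\|_A^2 .
\end{equation}
Hence $A'$ is spd. Also $1/(A'^{-1})_{yy}$, which is the minimum of \eqref{eq:Aprime} under the constraint $v(y)=1$, equals $\beta$.

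Rescale $H$ so that $K^{-1}A'^{-1}\leq H\leq A'^{-1}$. Then $HA'H\leq H$ and $H_{yy}\geq1/(K\beta)$. The vector $v=He_y/H_{yy}$ satisfies $v(y)=1$ and $\langle v,A'v\rangle\leq1/H_{yy}\leq K\beta$, so \eqref{eq:Aprime} gives the estimate. Finally, if $\delta(s,t)>T$ then $A$ and $A'$ agree on $\B(s,T)$, so $W_s(A')=W_s(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Let $\beta\to0$ in Lemma~\ref{lem:entry}. The space $W_s(A)$ is closed and does not depend on $\beta$, so it contains $g_s$. This holds for every unknown $y$ in $\omega_t$.
\end{proof}

\section{Proofs of the upper and lower bounds}
\label{sec:proofs}

\subsection{Construction of the coarse space}
\label{sec:construction}

The construction has two steps. The first finds an almost minimal coarse space for a Dirichlet problem of radius proportional to $T$. The second adds the vectors that could become necessary because of entries that the subdomain cannot see.

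\paragraph{Parameters}
With a constant $C_1\geq2$ to be chosen, set
\[
r=\lfloor T/5\rfloor,\quad k=\lceil C_1K\Lambda\rceil,\quad\rho=6k,\quad\theta=\frac{\nu K}{1+\nu K},\quad\varepsilon^2=\frac{r^2}{\nu\Gamma\rho^d\kappa}.
\]
We take $C\geq120C_1$. Then $k\leq2C_1K\Lambda$ and $\rho\leq T/10\leq r$. We claim that, for $C_1$ large enough in terms of $\Gamma$ and $d$,
\begin{equation}
\label{eq:param}
\theta^{k/2}\leq\varepsilon^2 .
\end{equation}
Indeed, $\log(1/\theta)\geq1/(2\nu K)$, so $\log(\theta^{-k/2})\geq C_1\Lambda/(4\nu)$. Moreover $\kappa/r^2\leq100e^{2\Lambda}$ and $\rho\leq12C_1e^{2\Lambda}$, so
\[
\log(\varepsilon^{-2})\leq\log\big(100\nu\Gamma(12C_1)^d\big)+(2d+2)\Lambda .
\]
Since $\Lambda\geq\log2$, the claim follows.

Choose a maximal set of cells at mutual distances at least $r$, called \emph{centers}. Assign to each $s$ a center $c(s)$ with $\delta(s,c(s))<r$. For a center $c$, let $U_c$ be the space of vectors supported in the cells of $\B(c,4r)$, and let $P_c$ be the $A$-orthogonal projection onto $U_c$.

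A ball of radius $10r$ contains at most $\nu$ centers. Hence each cell lies in at most $\nu$ of the balls $\B(c,4r)$. The spaces $U_c$ and $U_{c'}$ are $A$-orthogonal if $\delta(c,c')>10r$, so the centers can be colored with $\nu$ colors, with orthogonal spaces in each color. This gives
\begin{equation}
\label{eq:color}
\sum_c\|P_cx\|_A^2\leq\nu\|x\|_A^2 .
\end{equation}

\paragraph{Step 1: a semi-definite program for each center}
Let $F_t=\tilde A_t^{1/2}D_tR_t$ and $m=m_K(A)$. Among symmetric matrices $0\leq X_t\leq I$, indexed by $t\in\B(c,2r)$, minimize $\max_t\operatorname{tr}X_t$ subject to
\begin{equation}
\label{eq:sdp}
\sum_{t\in\B(c,2r)}\langle F_tx,(I-X_t)F_tx\rangle\leq K\|x\|_A^2\quad\text{for all }x\in U_c .
\end{equation}
For definiteness, take the minimizer of least Frobenius norm. If $(Z_t^*)$ is a $K$-stable family that attains $m$, the orthogonal projections onto $\tilde A_t^{1/2}Z_t^*$ are feasible. So the minimum is at most $m$.

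Let $\Pi_t$ be the spectral projection of $X_t$ for the eigenvalues that are at least $1/2$, and set $G_t=(I-\Pi_t)F_t$. Since $\Pi_t\leq2X_t$ and $I-\Pi_t\leq2(I-X_t)$,
\begin{equation}
\label{eq:step1}
\operatorname{rank}\Pi_t\leq2m,\qquad\sum_{t\in\B(c,2r)}\|G_tx\|^2\leq2K\|x\|_A^2\quad\text{for all }x\in U_c .
\end{equation}
The matrices $\Pi_t$ and $G_t$ depend on $c$. Whenever we work on a subdomain $s$, they are those of the center $c=c(s)$.

\paragraph{Step 2: a singular value decomposition for each subdomain}
Define the harmonic space
\[
\mathcal H_c=\{w\in U_c:\ (Aw)_t=0\text{ for all }t\in\B(c,2r)\}
\]
and the quadratic forms
\[
E^s_i(w)=\sum_{t\in\B(s,i)}\|G_tw\|^2,\qquad0\leq i\leq\rho .
\]
These forms play the role of local energies. Consider the Euclidean space of all tuples $(G_tw)_{t\in\B(s,\rho)}$ with $w\in\mathcal H_c$, and the map that sends a tuple to its component $G_sw$. Let $Y_s$ be spanned by the left singular vectors of this map with singular values larger than $\varepsilon$. Then
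\begin{equation}
\label{eq:step2}
\dist(G_sw,Y_s)^2\leq\varepsilon^2E^s_\rho(w)\quad\text{for all }w\in\mathcal H_c .
\end{equation}
The local coarse space is
\[
Z_s:=\tilde A_s^{-1/2}\big(\range(\Pi_s)+Y_s\big).
\]
Both steps use only the entries in $\B(c,4r)\subset\B(s,T)$.

\subsection{Proof of stability in Theorem~\ref{th:upper}}

Let $x\in\R^n$. For a center $c$, put $h=x-P_cx$, so that $(Ah)_t=0$ on $\B(c,4r)$. Define
\[
\chi_t=\min\big(1,\max(0,4-\delta(c,t)/r)\big),
\]
and let $w^c$ be the vector with blocks $\chi_th_t$. It lies in $U_c$ and equals $h$ on $\B(c,3r)$, so $w^c\in\mathcal H_c$.

By the symmetry of $A$ we have the localization identity (the IMS formula \cite{CFKS})
\[
\|w^c\|_A^2=\sum_t\chi_t^2\langle h_t,(Ah)_t\rangle-\frac12\sum_{t,t'}(\chi_t-\chi_{t'})^2\langle h_t,A_{tt'}h_{t'}\rangle .
\]
The first sum vanishes. In the second, only neighboring cells in $\B(c,4r)$ contribute. For these, $|\chi_t-\chi_{t'}|\leq1/r$, and positivity of $A$ gives $2|\langle h_t,A_{tt'}h_{t'}\rangle|\leq\|h_t\|_{A_{tt}}^2+\|h_{t'}\|_{A_{t't'}}^2$. Therefore
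\[
\|w^c\|_A^2\leq\frac{\nu}{2r^2}\sum_{t\in\B(c,4r)}\|h_t\|_{A_{tt}}^2\leq\frac{\nu}{r^2}\Big(\sum_{t\in\B(c,4r)}\|x_t\|_{A_{tt}}^2+\|P_cx\|_J^2\Big).
\]
Summing over $c$, and using $J\leq\kappa A$ and \eqref{eq:color}, we obtain
\begin{equation}
\label{eq:cacc}
\sum_c\|w^c\|_A^2\leq\frac{2\nu^2\kappa}{r^2}\|x\|_A^2 .
\end{equation}

If $c(s)=c$, subdomain $s$ lies in $\B(c,3r)$, so $F_sx=F_sP_cx+F_sw^c$. By \eqref{eq:step2},
\[
\min_{z\in Z_s}\|D_sR_sx-z\|^2_{\tilde A_s}=\dist\big(F_sx,\range(\Pi_s)+Y_s\big)^2\leq2\|G_sP_cx\|^2+2\varepsilon^2E^s_\rho(w^c).
\]
Each $t$ belongs to at most $\Gamma\rho^d$ of the balls $\B(s,\rho)$. We sum over $s$ and apply \eqref{eq:step1}, then \eqref{eq:color} and \eqref{eq:cacc}:
\[
\sum_s\min_{z\in Z_s}\|D_sR_sx-z\|^2_{\tilde A_s}\leq4K\sum_c\|P_cx\|_A^2+4K\varepsilon^2\Gamma\rho^d\sum_c\|w^c\|_A^2\leq12\nu K\|x\|_A^2 .
\]
The bound on $\cond(H_{hyb}A)$ follows from Lemma~\ref{lem:geneo}.

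\subsection{Proof of \eqref{eq:dim}}

Fix $s$, let $c=c(s)$, and write $E_i=E_i^s$. For $0\leq i\leq\rho-6$, let $S_i=\{t:i<\delta(s,t)\leq i+6\}$. We first prove that
\begin{equation}
\label{eq:hole}
E_i(w)\leq\nu K\sum_{t\in S_i}\|F_tw\|^2\quad\text{for all }w\in\mathcal H_c .
\end{equation}
Split $w=\sum_tu^t$ with $u^t=R_t^\top D_tR_tw$. Assumption~\ref{ass:local} gives $\|u^t\|_A\leq\|F_tw\|$. Let
\[
v=\sum_{t\in\B(s,i+3)}u^t .
\]
The vector $w-v$ vanishes on $\B(s,i+2)$, so $R_tv=R_tw$ for $t\in\B(s,i)$. Also $v$ is supported in $\B(s,i+4)\subset\B(c,2r)$. Hence \eqref{eq:step1} applies to $v$ and gives
\[
E_i(w)=E_i(v)\leq2K\|v\|_A^2 .
\]
Since $w$ is harmonic on the support of $v$, we have $\langle v,Aw\rangle=0$, and so
\[
\|v\|_A^2=-\langle v,A(w-v)\rangle=-\sum_{\delta(s,t)\leq i+3<\delta(s,t')}\langle u^t,Au^{t'}\rangle .
\]
A term can be non-zero only if $\delta(t,t')\leq3$, and then both $t$ and $t'$ lie in $S_i$. Each index occurs in at most $\nu$ such pairs. Thus $\|v\|_A^2\leq\frac\nu2\sum_{t\in S_i}\|F_tw\|^2$, which proves \eqref{eq:hole}.

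Now impose $\Pi_tF_tw=0$ for all $t\in S_i$. By \eqref{eq:step1}, these are at most $2m\,\#S_i$ linear conditions on $w$. Under them $F_tw=G_tw$ on $S_i$, so \eqref{eq:hole} reads $E_i\leq\nu K(E_{i+6}-E_i)$, that is, $E_i\leq\theta E_{i+6}$.

Apply Lemma~\ref{lem:det} on $\mathcal H_c$ to the forms $E_0,E_6,\dots,E_{6k}$. The sets $S_0,S_6,\dots,S_{6k-6}$ are disjoint subsets of $\B(s,\rho)$, so the codimensions add up to at most $2m\Gamma\rho^d$. Choose preimages in $\mathcal H_c$ of the right singular vectors retained in Step~2. They span a space of dimension $\dim Y_s$ on whose non-zero vectors $E_0>\varepsilon^2E_\rho\geq\theta^{k/2}E_\rho$, by \eqref{eq:param}. Therefore
\[
\dim Y_s\leq\frac{4m\Gamma\rho^d}{k}=24\,\Gamma\rho^{d-1}m .
\]
Since $\dim Z_s\leq2m+\dim Y_s$ and $\rho\leq12C_1K\Lambda$, this proves \eqref{eq:dim} and completes the proof of Theorem~\ref{th:upper}. \qed

\begin{remark}
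The program in Step~1 need not be solved to optimality. Any feasible point gives the same stability constant. If the objective values are at most $\mu$, then \eqref{eq:dim} holds with $\mu$ in place of $m_K(A)$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:lower}}

Let $L=2T+2$. In both examples $A_0$ is a direct sum of \emph{channels}, and each cell contains one unknown of each channel. Within a cell, $e_j$ denotes the coordinate vector of channel $j$. The matrix $A_j$ is obtained from $A_0$ by lowering one diagonal entry of channel $j$, in a cell with first coordinate $L$. The set $\mathcal F$ consists of $A_0$ and all the $A_j$.

Call a cell \emph{far} if its first coordinate is at most $T+1$. Half of the cells are far, and each is at distance more than $T$ from all the modified entries. Let $\mathcal S$ be the set of channels $j$ for which $\cond(H(A_j)A_j)\leq K$. For a $K$-robust method, this is the set of all channels. For any subspace $Y$ of a cell,
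\begin{equation}
\label{eq:trace}
\sum_{j\in\mathcal S}\dist(e_j,Y)^2\geq\#\mathcal S-\dim Y ,
\end{equation}
because the squared norms of the projections of all the $e_j$ onto $Y$ add up to $\dim Y$.

\paragraph{Part (a)}
The cells form a line $i=1,\dots,L$, and there are $w$ channels. Consider the form
\[
a_\beta(u)=\sum_{i<L}\Big(u(i)-\frac12u(i+1)\Big)^2+\beta\,u(L)^2 .
\]
In $A_0$ every channel has the form $a_1$. In $A_j$, channel $j$ has the form $a_\beta$ with $\beta=9/\kappa$.

The bidiagonal matrix with entries $1$ and $-1/2$ has its singular values in $[1/2,3/2]$. So $\|u\|^2/4\leq a_1(u)\leq9\|u\|^2/4$ and $\beta a_1\leq a_\beta\leq a_1$, and all the matrices have condition number at most $\kappa$. The diagonal entries are at most $5/4$, so $J\leq5A_0$ and $m_6(A_0)=0$. Taking $Z_s=\operatorname{span}(e_j)$ shows that $m_6(A_j)\leq1$.

Apply Lemma~\ref{lem:entry} to $A_0$ and the last unknown of channel $j$. The vector $g$ is $g(i)=2^{i-L}$ in that channel and $0$ in the others. It has energy $1$, so $A'=A_j$. For $j\in\mathcal S$ and a far cell $i$, the lemma gives $4^{i-L}\dist(e_j,W_i(A_0))^2\leq4K\beta$. Hence
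\[
\dist(e_j,W_i(A_0))^2\leq9K\,4^L/\kappa\leq1/2 .
\]
By \eqref{eq:trace}, $\dim W_i(A_0)\geq\#\mathcal S/2$, which proves (a).

\paragraph{Part (b)}
The cells are the pairs $(i,p)$ with $1\leq i\leq L$ and $p\in\mathcal Q=\{1,\dots,q\}^{d-1}$. There is one channel for each $j\in\mathcal Q$. Channel $j$ consists of a one-dimensional Laplacian along the line $p=j$, with weak tails that reach the other cells.

For $p\neq j$, let $p'$ be obtained by moving each coordinate of $p$ that differs from that of $j$ one unit towards it. Let $\sigma=3^{-d}$. Set $\sigma_p=\sigma/L$ if $p'=j$, and $\sigma_p=\sigma$ otherwise. The form of channel $j$ is
\[
a_\beta(u)=\sum_{i<L}\big(u(i+1,j)-u(i,j)\big)^2+\beta\,u(L,j)^2+\sum_i\sum_{p\neq j}\big(u(i,p)-\sigma_p\,u(i,p')\big)^2 .
\]
In $A_0$ every channel has $\beta=1$. In $A_j$, channel $j$ has $\beta=64L/\kappa$, which is at most $1/L$ by the hypothesis on $\kappa$.

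Write $u^0$ for the values on the line $p=j$, and $u^1$ for the other values, which we call \emph{tail} values. The last sum is $\|u^1-N_1u^1-N_0u^0\|^2$ for two matrices $N_1$ and $N_0$. Each point is equal to $p'$ for at most $3^{d-1}$ points $p$, so $\|N_1\|\leq1/3$ and $\|N_0\|\leq1/(3L)$. Summing differences along the line, and then inverting $I-N_1$, gives
\[
\|u^0\|^2\leq2L\max(L,1/\beta)\,a_\beta(u),\qquad\|u^1\|\leq\frac32\Big(a_\beta(u)^{1/2}+\frac{\|u^0\|}{3L}\Big).
\]
For $\beta=1$ these inequalities imply
\begin{equation}
\label{eq:tail}
\|u^1\|^2\leq5\,a_1(u).
\end{equation}
For $\beta\leq1/L$ they imply $\|u\|^2\leq(9/2+3L/\beta)\,a_\beta(u)\leq(8L/\beta)\,a_\beta(u)$. Moreover,
\[
a_\beta(u)\leq a_1(u)\leq5\|u^0\|^2+(5/3)^2\|u\|^2\leq8\|u\|^2 .
\]
So all the matrices have condition number at most $64L/\beta=\kappa$.

The blocks $A_{ss}$ are diagonal, with entries at most $10/9$ at the tail unknowns. The cell $s=(i,p)$ has exactly one unknown that is not a tail unknown, namely that of channel $p$. By \eqref{eq:tail}, the spaces $Z_s=\operatorname{span}(e_p)$ are $6$-stable for $A_0$, and the spaces $\operatorname{span}(e_p,e_j)$ are $6$-stable for $A_j$. Thus $m_6(A_0)\leq1$ and $m_6(A_j)\leq2$.

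Apply Lemma~\ref{lem:entry} to $A_0$ and the unknown $(L,j)$ of channel $j\in\mathcal S$. The minimizer $g$ vanishes in the other channels, and
\[
g(i,j)=1,\qquad g(i,p)=\sigma^{\|p-j\|_\infty}/L\geq\sigma^q/L\quad\text{for }p\neq j .
\]
Its energy is $1$, so $A'=A_j$. By the lemma and \eqref{eq:tail}, the squares of the tail values of $v-g$, over all channels, add up to at most $5K\beta$.

For a far cell $s=(i,p)$, put $Y_s'=W_s(A_0)+\operatorname{span}(e_p)$. This space contains the tail part of $v_s$. If $p\neq j$, the tail part of $g_s$ is $g(i,p)e_j$. If $p=j$, then $e_j\in Y_s'$. Hence
\[
\sum_{s\text{ far}}\dist(e_j,Y_s')^2\leq5K\beta L^2\sigma^{-2q}.
\]
We sum over $j\in\mathcal S$, use \eqref{eq:trace}, and divide by the number $q^{d-1}L/2$ of far cells. The mean of $\#\mathcal S-\dim Y_s'$ over the far cells is then at most
\[
10K\beta L\sigma^{-2q}=2560\,K(T+1)^2\,9^{dq}/\kappa\leq1 .
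\]
Since $\dim Y_s'\leq\dim W_s(A_0)+1$, we conclude that
\begin{equation}
\label{eq:count}
\#\mathcal S\leq2+\operatorname*{mean}_{s\text{ far}}\ \dim W_s(A_0).
\end{equation}
For a $K$-robust method $\#\mathcal S=q^{d-1}$, which proves (b). \qed

\begin{remark}[Random setups and global reductions]
Suppose that the method uses random numbers, for instance random test vectors smoothed by a few local iterations, and that it succeeds with probability at least $1/2$ on each matrix. Then the expected size of $\mathcal S$ is at least half the number of channels. The bounds therefore hold in expectation, with $w/4$ and $q^{d-1}/2-2$.

Broadcasting a few inner products does not help either. Place $N'$ copies of example (b) side by side in a transverse direction, and lower one entry in each copy. The resulting $q^{(d-1)N'}$ matrices agree within distance $T$ of every far cell. Allow $W_s$ to depend also on $b$ bits computed from the whole matrix, and assume that $\dim W_s\leq D$. For a fixed value of these bits, the proof of \eqref{eq:count} applies in each copy and leaves at most $D+2$ possible channels there. Robustness thus requires $2^b(D+2)^{N'}\geq q^{(d-1)N'}$. With $b\leq N'$ bits we still have $D\geq q^{d-1}/2-2$, and $N'$ is proportional to the number of subdomains.
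\end{remark}

\subsection{Proof of Theorem~\ref{th:split}}

\paragraph{Upper bound}
Each cell has at most $\nu$ neighbors, itself included, so $A\leq\nu J$. The spectrum of $\hat A=\nu^{-1}J^{-1/2}AJ^{-1/2}$ therefore lies in $[1/(\nu\kappa),1]$. For $\lambda=\sin^2\vartheta$ with $0\leq\vartheta\leq\pi/2$, the function $p_k(\lambda)=\sin^2(k\vartheta)$ is a polynomial of degree $k$ in $\lambda$. Define
\[
f(\lambda)=\frac1{\nu\kappa}+\sum_{k\in\{1,2,4,\dots\},\ k\leq r/2}\frac{p_k(\lambda)^2}{k^2},\qquad M=\frac\nu4J^{1/2}f(\hat A)J^{1/2}.
\]
If $I_t$ is the coordinate projection onto $\omega_t$, then $p_k(\hat A)^2=\sum_tp_k(\hat A)I_tp_k(\hat A)$. The term with index $t$ is spsd and supported in $\B(t,k)$. So $M$ is a sum of the required kind.

Since $p_k\leq\min(1,k^2\lambda)$, summing two geometric series gives $f(\lambda)\leq\lambda+\frac83\lambda\leq4\lambda$ on the spectrum. Hence $M\leq A$.

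For the other inequality, keep only the largest power of two $k\leq\min(r/2,\lambda^{-1/2})$. Then $k\vartheta\leq\pi/2$, so $p_k(\lambda)\geq(2/\pi)^2k^2\lambda$. With constants $c,c'>0$ that depend only on $\nu$,
\[
f(\lambda)\geq c\min\big(\lambda,\ \kappa^{-1}+r^2\lambda^2\big)\geq c'\lambda\min\big(1,\ r/\sqrt\kappa\big).
\]
This proves the upper bound.

\paragraph{Lower bound}
We may assume that $\sqrt\kappa\geq20r$, since otherwise $A=I$ will do. The boundary of the grid $\{0,\dots,3r\}^2$ is a cycle with $12r$ nodes. Cut it into three arcs of $\ell=4r$ consecutive nodes.

Among three nodes taken one from each arc, two are at distance at least $\ell$ along the cycle. They are then at $\ell_\infty$ distance at least $2r$. So a set of diameter at most $r$ misses one of the arcs.

Let $a_i$ and $b_i$ be the first and last values of $x$ on arc $i$, with indices modulo $3$. Let $E(x)$ be the sum of the squared differences along the edges inside the arcs, and let $\eta=5/\sqrt\kappa\leq1/\ell$. Define $A$ as the identity off the cycle, and on the cycle by
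\[
\langle x,Ax\rangle=E(x)+\eta\sum_i\big(a_i^2+2b_ia_{i+1}\big)+3\eta^2\ell\sum_ia_i^2 .
\]
This is a five-point matrix. The middle term equals $\eta(a_1+a_2+a_3)^2+2\eta\sum_i(b_i-a_i)a_{i+1}$, and $\sum_i(b_i-a_i)^2\leq\ell E(x)$. By Young's inequality, for $x$ supported on the cycle,
\[
\langle x,Ax\rangle\geq\frac12E(x)+\eta^2\ell\sum_ia_i^2\geq\frac{\eta^2}4\|x\|^2 .
\]
The last step uses $\|x\|^2\leq2\ell\sum_ia_i^2+2\ell^2E(x)$. Also $A\leq6I$, so $\cond(A)\leq24/\eta^2\leq\kappa$.

Suppose that $M\leq A\leq\gamma M$, with $M$ a sum of the required kind. Group the terms as $M=M_1+M_2+M_3$, where $M_i$ is spsd and does not involve arc $i$. Let $z$ be the indicator vector of the cycle, and let $z^i$ be obtained from $z$ by setting its values on arc $i$ to $-2$. Then
\[
\|z\|_{M_i}^2=\|z^i\|_{M_i}^2\leq\|z^i\|_A^2=18\eta^2\ell,\qquad\text{while}\qquad\|z\|_A^2\geq9\eta .
\]
Hence $\gamma\geq9\eta/(54\eta^2\ell)=\sqrt\kappa/(120r)$. \qed

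\section{Example: the finite difference Laplacian}
\label{sec:example}

The matrices of Theorem~\ref{th:lower} were designed to be extremal. We now show that a large coarse space is also forced on the most standard problem.

Let $d\geq2$, and let $A$ be the Dirichlet Laplacian on $\{1,\dots,L\}^d$, with diagonal entries $2d$ and entries $-1$ between neighbors. The cells are cubes of $p^d$ nodes, with $N_1=2T+2$ cells in each direction, so that $L=N_1p$. With generous overlap, one coarse vector per subdomain gives a bounded condition number for this matrix \cite[Chapter 3]{TW}.

\begin{theorem}[Laplacian]
\label{th:laplace}
There is a constant $C$, depending only on $d$, with the following property. Suppose that a $T$-local method is $K$-robust on the matrices with condition number at most $\kappa$. If $q$ is an integer with $1\leq q\leq p$ and $KL^C(T+1)^{Cq}\leq\kappa$, then
\[
\dim W_s(A)\geq q^{d-1}\quad\text{for every cell $s$ in the half }x_1\leq L/2 .
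\]
In particular, a method that is robust for all $\kappa$ has $\dim W_s(A)\geq p^{d-1}$ in these cells.
\end{theorem}

\begin{proof}
The spectrum of $A$ lies in $[L^{-2},4d]$. Let $y$ be a node of the layer $x_1=L$. It is adjacent to the boundary, so the vector $g$ of Lemma~\ref{lem:entry} satisfies $1\leq\|g\|_A^2\leq2d$. Take $\beta=8d^2L^2/\kappa$, which is at most $1$ if $C$ is large. By \eqref{eq:Aprime}, $\frac\beta{2d}A\leq A'\leq A$, so $\cond(A')\leq\kappa$.

The lemma gives $\dist(g_s,W_s(A))\leq L\sqrt{K\beta}$. The same bound holds for $A^{-1}e_y=g/\|g\|_A^2$. Hence, if $f$ is supported on the layer $x_1=L$ and $\|f\|_\infty\leq1$,
\begin{equation}
\label{eq:eta}
\dist\big((A^{-1}f)_s,W_s(A)\big)\leq\eta:=3dL^{d+1}\sqrt{K/\kappa}.
\end{equation}

For $k=(k_2,\dots,k_d)\in\{1,\dots,q\}^{d-1}$, take for $f$ the function $\phi_k=\prod_{i\geq2}\sin(k_i\pi x_i/(L+1))$ on that layer. Separation of variables gives
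\[
A^{-1}f=\frac{\sinh(\alpha x_1)}{\sinh(\alpha(L+1))}\,\phi_k,\qquad2\cosh\alpha-2=\sum_{i\geq2}\Big(2-2\cos\frac{k_i\pi}{L+1}\Big).
\]
Here $0<\alpha\leq\pi\sqrt d\,q/(L+1)$, so the quotient is at least $e^{-\pi\sqrt d\,q}/(L+1)$.

Fix one layer $x_1=\text{const}$ of the cell $s$. In each of the other directions, select $q$ of its $p$ coordinates, with spacing $\lfloor p/q\rfloor$. This gives a grid $\mathcal G$ of $q^{d-1}$ nodes. Let $W$ be the restriction of $W_s(A)$ to $\mathcal G$. By \eqref{eq:eta}, each $\phi_k$ restricted to $\mathcal G$ is within $\eta(L+1)e^{\pi\sqrt d\,q}$ of $W$.

It remains to interpolate. In one direction, let $\vartheta_1<\dots<\vartheta_q$ be the values of $\pi x_i/(L+1)$ at the selected coordinates. Then $|\vartheta_a-\vartheta_b|\geq\pi|a-b|/(4qN_1)$, and
\[
|\cos\vartheta_a-\cos\vartheta_b|\geq2\sin^2\frac{\vartheta_a-\vartheta_b}2\geq2\Big(\frac{|a-b|}{4qN_1}\Big)^2 .
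\]
The function
\[
\psi_a(\vartheta)=\frac{\sin\vartheta}{\sin\vartheta_a}\prod_{b\neq a}\frac{\cos\vartheta-\cos\vartheta_b}{\cos\vartheta_a-\cos\vartheta_b}
\]
is a combination of $\sin\vartheta,\dots,\sin q\vartheta$. It equals $1$ at $\vartheta_a$ and $0$ at the other $\vartheta_b$. We have $\sin\vartheta_a\geq1/L$ and $\prod_{b\neq a}|a-b|\geq(q-1)!/2^{q-1}\geq(q/2)^{q-1}e^{-q}$. So $|\psi_a|\leq L(22N_1)^{2q}$, and the sine coefficients of $\psi_a$ are at most twice this number.

Taking tensor products, every coordinate vector of $\R^{\mathcal G}$ is within
\[
\eta'=\eta\,(L+1)\,e^{\pi\sqrt d\,q}\big(2qL(22N_1)^{2q}\big)^{d-1}
\]
of $W$. The squares of these distances add up to the codimension of $W$, which is therefore at most $q^{d-1}\eta'^2$. This is less than $1$ if $C$ is large enough. So $W=\R^{\mathcal G}$, and $\dim W_s(A)\geq q^{d-1}$.
\end{proof}

Thus a local construction with a guarantee for all spd matrices cannot avoid a coarse space of the size of the interface, such as the untruncated harmonic space of \cite{AJNT}. For fixed $T$ and $p$ large, a guarantee up to condition number $\kappa$ costs of the order of at least $\log^{d-1}\kappa$ vectors per subdomain once $\kappa$ exceeds a fixed power of $L$.

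\section{Conclusion}

The Neumann matrices carry information that cannot be recovered from nearby entries of the assembled matrix. Without them, a robust local setup needs a radius of order $\log\kappa$ before its coarse space can be compared with GenEO at all. From there on, it needs of the order of $\log^{d-1}(2+\sqrt\kappa/T)$ times as many vectors in the worst case, and the construction given here attains this for every spd matrix.

These results have limits. The comparison is with GenEO for the same subdomains, partition of unity and local solvers. The constants have not been optimized, and the semi-definite programs of Step~1 are expensive, so no claim is made about practical efficiency. The lower bounds do not apply to setups that perform global solves, such as \cite{GS} or bootstrap multigrid \cite{BBKL}, nor to methods designed for a restricted class of matrices. They show that one of these two departures, or additional input, is necessary to reach the size of GenEO with a setup of small radius.

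\begin{thebibliography}{99}

\bibitem{AHMR} J. Agler, J. W. Helton, S. McCullough, and L. Rodman. Positive semidefinite matrices with a given sparsity pattern. \emph{Linear Algebra Appl.}, 107:101--149, 1988.

\bibitem{AG} H. Al Daas and L. Grigori. A class of efficient locally constructed preconditioners based on coarse spaces. \emph{SIAM J. Matrix Anal. Appl.}, 40:66--91, 2019.

\bibitem{AJ} H. Al Daas and P. Jolivet. A robust algebraic multilevel domain decomposition preconditioner for sparse symmetric positive definite matrices. \emph{SIAM J. Sci. Comput.}, 44:A2582--A2598, 2022.

\bibitem{AJNT} H. Al Daas, P. Jolivet, F. Nataf, and P.-H. Tournier. A robust two-level Schwarz preconditioner for sparse matrices. arXiv:2401.03915, 2024.

\bibitem{AJR} H. Al Daas, P. Jolivet, and T. Rees. Efficient algebraic two-level Schwarz preconditioner for sparse matrices. \emph{SIAM J. Sci. Comput.}, 45:A1199--A1213, 2023.

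\bibitem{BL} I. Babu\v ska and R. Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. \emph{Multiscale Model. Simul.}, 9:373--406, 2011.

\bibitem{BBKL} A. Brandt, J. Brannick, K. Kahl, and I. Livshits. Bootstrap AMG. \emph{SIAM J. Sci. Comput.}, 33:612--632, 2011.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon. \emph{Schr\"odinger Operators}. Springer, 1987.

\bibitem{EGLW} Y. Efendiev, J. Galvis, R. Lazarov, and J. Willems. Robust domain decomposition preconditioners for abstract symmetric positive definite bilinear forms. \emph{ESAIM Math. Model. Numer. Anal.}, 46:1175--1199, 2012.

\bibitem{FHB} M. Fazel, H. Hindi, and S. Boyd. A rank minimization heuristic with application to minimum order system approximation. In \emph{Proc. American Control Conference}, 2001.

\bibitem{GS} L. Gouarin and N. Spillane. Fully algebraic domain decomposition preconditioners with adaptive spectral bounds. \emph{Electron. Trans. Numer. Anal.}, 60:169--196, 2024.

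\bibitem{HMP} M. Hauck, C. Ma, and D. Peterseim. Local approximation of $A$-harmonic functions and the super-localization conjecture. arXiv:2610.25230, 2026.

\bibitem{HS} A. Heinlein and K. Smetana. A fully algebraic and robust two-level Schwarz method based on optimal local approximation spaces. arXiv:2207.05559, 2022.

\bibitem{KSW} O. A. Krzysik, B. S. Southworth, and G. A. Wimmer. A black-box, multilevel algebraic preconditioning framework for conforming finite elements. arXiv:2607.07485, 2026.

\bibitem{LW} P. Li and J. Wang. Counting dimensions of $L$-harmonic functions. \emph{Ann. of Math.}, 152:645--658, 2000.

\bibitem{Linial} N. Linial. Locality in distributed graph algorithms. \emph{SIAM J. Comput.}, 21:193--201, 1992.

\bibitem{Spillane} N. Spillane. GenEO spectral coarse spaces in SPD domain decomposition. arXiv:2104.00280, 2021.

\bibitem{GenEO} N. Spillane, V. Dolean, P. Hauret, F. Nataf, C. Pechstein, and R. Scheichl. Abstract robust coarse spaces for systems of PDEs via generalized eigenproblems in the overlaps. \emph{Numer. Math.}, 126:741--770, 2014.

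\bibitem{TW} A. Toselli and O. Widlund. \emph{Domain Decomposition Methods: Algorithms and Theory}. Springer, 2005.

\bibitem{TMO} V. Trifonov, E. Muravleva, and I. Oseledets. Message-passing GNNs fail to approximate sparse triangular factorizations. arXiv:2502.01397, 2025.

\bibitem{Ye} C. Ye. An order-one lower bound on the error of scalable generalized multiscale finite element space constructions. arXiv:2607.13888, 2026.

\end{thebibliography}

\end{document}
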